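\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\fa{{\mathbf a}}
\def\fb{{\mathbf b}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cR{{\mathcal R}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}
\title[Uniform convolution estimates for convex hypersurfaces]{Uniform endpoint convolution estimates for convex hypersurfaces in dimensions up to five}
\author{Claude}
\date{Autonomous unpublished manuscript}

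\begin{abstract}
For $n=3,4,5$ we prove that convolution with the affine surface measure of an arbitrary convex hypersurface in $\R^n$ maps $L^{(n+1)/n}$ to $L^{n+1}$, with a constant independent of the hypersurface. In these dimensions this removes, for convex hypersurfaces, both the multiplicity and the regularity hypotheses from the theorems of Oberlin and Gressman. As corollaries, we characterize the measures on a convex hypersurface that satisfy this estimate, and we determine all the $L^p$--$L^q$ estimates for the affine surface measure of a convex body.
\end{abstract}

\maketitle

\section{Introduction}

Averaging a function over the translates of a curved hypersurface improves its integrability. The basic expression of this fact is the \emph{endpoint convolution estimate}
\begin{equation}\label{eq:main}
\norm{\mu * f}_{L^{n+1}(\R^n)} \le C \norm{f}_{L^{\frac{n+1}{n}}(\R^n)},
\end{equation}
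where $\mu$ is a measure on a hypersurface in $\R^n$. It was proved by Strichartz in \cite{Str} for the sphere, and by Littman in \cite{Lit} for compact pieces of smooth hypersurfaces with non-vanishing Gaussian curvature. When the curvature vanishes, the surface measure satisfies only weaker estimates, see for example \cite{ISS,DZ}.

Testing \eqref{eq:main} on the characteristic function of $R-R$ yields the necessary condition
\begin{equation}\label{eq:rect}
\mu(R) \le C' \abs{R}^{\frac{n-1}{n+1}} \qquad \text{for every rectangular parallelepiped $R$.}
\end{equation}
In \cite{Ob00} Oberlin showed that, on a smooth hypersurface, \eqref{eq:rect} forces $\mu$ to be dominated by the affine surface measure. For that measure he proved the restriction of \eqref{eq:main} to characteristic functions, with a constant depending only on $n$ and on the multiplicities of certain maps. In \cite{Gr13} Gressman proved the strong type estimate for a larger class of Radon-like operators. His constant depends on a bound for the multiplicity of the Gauss map and on a bound for the number of transversal intersection points of $n$ translates of the hypersurface.

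For strictly convex curves in the plane both bounds are automatic, so that \eqref{eq:main} holds uniformly, see also the earlier work \cite{Ob99}. For $n\ge3$ convexity still controls the Gauss map, but it does not control the intersections. Indeed, $n$ translates of a paraboloid can share a curve, and a perturbation that is small in $\mathcal C^2$ breaks this curve into arbitrarily many transversal intersection points. These results therefore leave open whether \eqref{eq:main} holds uniformly for all convex hypersurfaces. This is the analogue for convolution of the question on Fourier restriction discussed by Carbery and Ziesler in \cite{CZ}.

In this paper, we answer the question in dimensions $n=3,4,5$. A \emph{convex hypersurface} is the boundary $\Gamma$ of a non-empty open convex set $K\subsetneq\R^n$. By Alexandrov's theorem, its Gaussian curvature $\kappa$ is defined almost everywhere, and its \emph{affine surface measure} is
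\begin{equation*}
\diff\nu \coloneqq \kappa^{\frac1{n+1}} \diff\mathcal H^{n-1}.
\end{equation*}
On the graph of a convex function $\phi$ this is the measure $(\det D^2\phi(u))^{1/(n+1)}\diff u$, where $D^2\phi$ is the density of the absolutely continuous part of the distributional Hessian. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\in\{3,4,5\}$. There exists a constant $C<\infty$ such that for every convex hypersurface $\Gamma\subseteq\R^n$ and every $f\in L^{(n+1)/n}(\R^n)$ we have
\begin{equation*}
\norm{\nu*f}_{L^{n+1}(\R^n)}\le C\norm{f}_{L^{\frac{n+1}{n}}(\R^n)}.
\end{equation*}
\end{theorem}

The second result says that $\nu$ cannot be replaced by a larger measure, however irregular $\Gamma$ is. For $n=2$ it follows from the work of Fraccaroli in \cite{Fr}, whose covering argument we extend to higher dimensions.

\begin{theorem}\label{thm:largest}
Let $n\ge2$. If a Borel measure $\mu$ on a convex hypersurface $\Gamma\subseteq\R^n$ satisfies \eqref{eq:rect}, then $\mu\le C(n)C'\nu$.
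\end{theorem}

The two theorems together give a characterization.

\begin{corollary}\label{cor:char}
Let $n\in\{3,4,5\}$ and let $\mu$ be a Borel measure on a convex hypersurface in $\R^n$. Then \eqref{eq:main}, \eqref{eq:rect}, and the inequality $\mu\le C''\nu$ are equivalent, and the best constants $C,C',C''$ are comparable.
\end{corollary}

For closed hypersurfaces we obtain the full range of exponents.

\begin{corollary}\label{cor:range}
Let $n\in\{3,4,5\}$ and let $K$ be bounded. If $(1/p,1/q)$ belongs to the closed triangle with vertices $(0,0)$, $(1,1)$, $(\frac n{n+1},\frac1{n+1})$, then
\begin{equation*}
\norm{\nu*f}_{L^q(\R^n)}\le C\abs{K}^{\frac{n-1}{n+1}-\frac1p+\frac1q}\norm{f}_{L^p(\R^n)},
\end{equation*}
with $C$ independent of $K$. If $\nu\ne0$, there is no $L^p$--$L^q$ estimate outside the triangle.
\end{corollary}

We outline the proof of Theorem~\ref{thm:main}. A pair of near-extremizers defines random points $X,Y$ with $X-Y\in\Gamma$. As in \cite{Ob00,Gr13}, we locate $X$ as an intersection of $n$ hypersurfaces. However, we freeze $X-Y$, and we use hypersurfaces through $Y$ as well as through $X$. Convexity then bounds the number of intersections, provided that each is weighted by the solid angle of its normal cone. The weight is harmless unless the normals at $X$ and $Y$ are all close to a hyperplane. We show that they can degenerate in at most one direction. When they do, they are confined to a semialgebraic set small enough to compensate for the weight. Both facts rest on polynomial partitioning and on the strict inequality $\frac n{n+1}>\frac{n-1}n$.

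The assumption $n\le5$ enters through Theorem~\ref{thm:product} and Lemma~\ref{lem:thin}. We do not settle the case $n\ge6$.

\subsection*{Guide to the paper}
Section~\ref{sec:prelim} collects the notation and the tools from real algebraic geometry, including three results that we prove in Appendix~\ref{sec:app}. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:rest} those of Theorem~\ref{thm:largest} and of the corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We set
\begin{equation*}
d\coloneqq n-1,\quad \gamma\coloneqq\frac n{n+1},\quad \varrho\coloneqq\frac{2n-1}{2n+1},\quad \theta\coloneqq1-\frac\varrho\gamma,\quad \varepsilon\coloneqq\frac{(n-1)\theta}{4n^3},
\end{equation*}
so that $\frac{n-1}n<\varrho<\gamma$. The constants in $\lesssim$ and $\approx$ depend only on $n$, unless a subscript indicates otherwise. All sets and maps are Borel. The singular values of a matrix $M$ with $d$ rows are $s_1(M)\ge\dots\ge s_d(M)$. Except in the proof of Theorem~\ref{thm:largest}, we assume $n\in\{3,4,5\}$.

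\subsection{Real algebraic geometry}
The \emph{complexity} of a semialgebraic set is a bound for the ambient dimension and for the number and degrees of the polynomials defining it. We use the following standard facts, see \cite{vdD}. Projections, boundaries, and connected components of sets of bounded complexity have bounded complexity, and the number of components is bounded. Such projections have sections of bounded complexity. A semialgebraic map is $\mathcal C^1$ near almost every point of its domain. By the area formula, if $F\colon S\subseteq\R^d\to[-1,1]^d$ has bounded complexity, then
\begin{equation}\label{eq:area}
\int_S\abs{\det DF}\lesssim1.
\end{equation}

We need two partitioning results, which we state for measures.

\begin{theorem}[Guth \cite{Guth}]\label{thm:guth}
Let $\alpha$ be a probability measure on the $k$-dimensional affine subspaces of $\R^l$, and let $D\ge1$. There exists a non-zero polynomial of degree at most $D$ such that each component of the complement of its zero set is met by a set of subspaces of measure $\lesssim_l D^{k-l}$.
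\end{theorem}

This is proved in \cite{Guth} for finite families. For fixed $D$, the sets of subspaces meeting such a component have bounded complexity, hence they form a class of finite VC-dimension. Therefore, $\alpha$ is approximated uniformly on this class by finite samples, and the version above follows.

\begin{theorem}[Cuttings, see \cite{APS,Mat,Pel}]\label{thm:cut}
Let $\mathcal C$ be either $\R^l$ with $l\le d$, or, if $d=4$, the cone of decomposable vectors in $\Lambda^2\R^4=\R^l$, $l=6$. Let $\beta$ be a probability measure on the linear functionals on $\R^l$, and let $r\ge2$. Then $\mathcal C$ is covered by $O(r^d\log^5r)$ cones, each generated by $l$ vectors, such that for each cone the functionals taking both signs on it have measure at most $1/r$.
\end{theorem}

We recall the standard construction. We cover $\R^l$ by cones over finitely many simplices. If $\beta$ is absolutely continuous, we cut each simplex by the kernels of $O(r\log r)$ random functionals and we triangulate the cells. The $\varepsilon$-net theorem gives the bound $1/r$, see \cite[Chapters 6 and 10]{Mat}. There are $O((r\log r)^{l-1})$ simplices in total. In the second case we keep only the cells meeting the Pl\"ucker quadric, and we use the zone theorem of \cite{APS}: in an arrangement of $N$ hyperplanes in $\R^5$, the cells crossed by a quadric have $O(N^4\log N)$ faces. For general $\beta$ we regularize and pass to a limit of the vertices.

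\subsection{Spread pairs}

\begin{definition}
A pair of random variables $(\fa,\fb)$ is \emph{spread} if there exist probability measures $\alpha,\beta$ such that for all sets $A,B$ we have
\begin{equation}\label{eq:spread}
\PP(\fa\in A,\ \fb\in B)\le8\,(\alpha(A)\beta(B))^\varrho.
\end{equation}
A product set $\cU\times\cV$ \emph{retains} an event $G$ if $\PP(G\cap\{\fa\in\cU,\fb\in\cV\})\ge c$, where $c>0$ depends only on $n$ and on a positive lower bound for $\PP(G)$.
\end{definition}

By the layer cake formula and Jensen's inequality, \eqref{eq:spread} extends from characteristic functions to functions with values in $[0,1]$. Hence, it is preserved when we apply independent Markov kernels to $\fa$ and $\fb$.

In the next three statements $(\fa,\fb)$ is a spread pair and $G$ is an event of positive probability. They can be applied boundedly many times in succession, intersecting the product sets.

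\begin{theorem}\label{thm:sign}
Let $l\le n$, and let $\Delta$ be the determinant of $l$ vectors in $\R^l$, each a function of $\fa$ alone or of $\fb$ alone. If $\Delta>0$ on $G$, then $G$ is retained by a product set on which $\Delta\ge0$.
\end{theorem}

For independent variables, results of this kind hold for every semialgebraic relation, see \cite{APPRS}. Our proof combines polynomial partitioning with a decomposition of the parameter space, a technique used for intersection searching in \cite{AAEKS}.

\begin{theorem}\label{thm:cramer}
Let $\Delta=\det(m_1,\dots,m_d)$, where each $m_i\in\R^d$ is a function of $\fa$ alone or of $\fb$ alone. Let $\Delta_i$ be obtained by replacing $m_i$ with a given vector of the form $u(\fa)-w(\fb)$. If $\abs{\Delta_i}<C\abs\Delta$ on $G$ for every $i$, then $G$ is retained by a product set on which $\abs{\Delta_i}\le C\abs\Delta$ for every $i$.
\end{theorem}

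\begin{theorem}\label{thm:product}
Let $\Delta$ be as in Theorem~\ref{thm:cramer}. If $\Delta\ne0$ on $G$, then $G$ is retained by a product set on which $\abs\Delta\approx\chi(\fa)\psi(\fb)$ for some positive functions $\chi,\psi$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\Omega\subseteq\R^d$ be a convex body, and let $\phi$ be smooth with positive definite Hessian in a neighbourhood of $\Omega$. We remove these assumptions at the end of the section. For $u\in\Omega$ we define
\begin{equation*}
z(u)\coloneqq(u,\phi(u)),\qquad N(u)\coloneqq(\nabla\phi(u),-1),\qquad w(u)\coloneqq(\det D^2\phi(u))^{\frac1{n+1}}.
\end{equation*}
Let $\nu$ be the push-forward of $w\diff u$ via $z$, and let $\widetilde\nu$ be its reflection. We denote by $Q$ the norm on $L^{1/\gamma}\times L^{1/\gamma}$ of the form
\begin{equation*}
\mathcal B(f,g)\coloneqq\int f\,(\nu*g)=\int g\,(\widetilde\nu*f).
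\end{equation*}
By Littman's theorem $Q$ is finite. Our goal is to prove $Q\lesssim1$.

The first auxiliary lemma bounds $Q^{n+1}$ by the volume of a subset of phase space. It is the only one that uses the convexity of $\phi$.

\begin{lemma}\label{lem:phase}
There exist a bounded set $\cR\subseteq\R^n\times\R^n$ with $Q^{n+1}\lesssim\abs\cR$ and a map $Z\colon\R^n\to\R^n$ with the following properties. Let $(X,\xi)$ be uniformly distributed on $\cR$, let $Y\coloneqq X-Z(\xi)$, and let $\alpha,\beta$ be the laws of $X,Y$. Then, for all sets $A,B$ we have
\begin{equation}\label{eq:hyper}
\PP(X\in A,\ Y\in B)\lesssim(\alpha(A)\beta(B))^\gamma.
\end{equation}
Let $\lambda_x$ and $\lambda'_y$ be the normalized Lebesgue measures in $\xi$ on the slices $\{X=x\}$ and $\{Y=y\}$ of $\cR$, or zero if the slice is empty. Then, for every $z\in\R^n$ and every norm $\norm\cdot$ on $\R^n$ with unit ball $\mathsf B$ we have
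\begin{equation}\label{eq:LP}
\int_{\R^n}\int\frac{\det(\xi_1,\dots,\xi_n)^2}{\norm{\xi_1}\cdots\norm{\xi_n}}\diff(\lambda_x+\lambda'_{x-z})^{\otimes n}\diff x\lesssim\abs{\mathsf B}.
\end{equation}
\end{lemma}

\begin{proof}
We choose bounded, compactly supported $f,g\ge0$ of norm one such that $\mathcal B(f,g)\ge Q/2$, and we refine them in the manner of \cite{Ch}. Alternately, we set $f$ to zero where $\nu*g<\frac Q8f^{1/n}$, and $g$ to zero where $\widetilde\nu*f<\frac Q8g^{1/n}$. No point is removed twice, so $\mathcal B(f,g)$ decreases by at most $Q/4$ in total. In the limit we obtain functions of norm at most one that satisfy $Q/4\le\mathcal B(f,g)\le Q$ and, everywhere,
\begin{equation}\label{eq:refined}
\nu*g\ge\tfrac Q8f^{\frac1n},\qquad\widetilde\nu*f\ge\tfrac Q8g^{\frac1n}.
\end{equation}

For $t>0$, the map $(t,u)\mapsto tN(u)$ is injective with Jacobian $t^{n-1}w(u)^{n+1}$. We define $Z(tN(u))\coloneqq z(u)$, $Z\coloneqq0$ elsewhere, and
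\begin{equation*}
\cR\coloneqq\Big\{(x,tN(u))\colon u\in\Omega,\ 0<t<\frac Q{w(u)}\big(f(x)g(x-z(u))\big)^{\frac1n}\Big\}.
\end{equation*}
Integrating in $t$, we find that $\abs\cR=Q^n\mathcal B(f,g)/n\approx Q^{n+1}$, and that $(X,u)$ has density $f(x)g(x-z(u))w(u)/\mathcal B(f,g)$. By \eqref{eq:refined}, the densities of $\alpha$ and $\beta$ are at least $f^{1/\gamma}/8$ and $g^{1/\gamma}/8$. Hence \eqref{eq:hyper} follows from
\begin{equation*}
\PP(X\in A,\ Y\in B)=\frac{\mathcal B(f1_A,g1_B)}{\mathcal B(f,g)}\le4\norm{f1_A}_{L^{1/\gamma}}\norm{g1_B}_{L^{1/\gamma}}.
\end{equation*}
Moreover, by \eqref{eq:refined} and the upper bound for $t$, for every $F\ge0$ we have
\begin{equation}\label{eq:slices}
\begin{aligned}
\int tF(u)\diff\lambda_x&\le8\int_\Omega g(x-z(u))^{\frac1\gamma}F(u)\diff u,\\
\int tF(u)\diff\lambda'_y&\le8\int_\Omega f(y+z(u))^{\frac1\gamma}F(u)\diff u.
\end{aligned}
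\end{equation}

To prove \eqref{eq:LP}, we fix $0\le k\le n$ and consider the term $\lambda_x^{\otimes k}\otimes(\lambda'_{x-z})^{\otimes(n-k)}$. We define the map $(x,u_1,\dots,u_n)\mapsto(y_1,\dots,y_n)$ and the signs $\epsilon_i$ by
\begin{equation*}
y_i\coloneqq x-z(u_i),\ \ \epsilon_i\coloneqq1\quad(i\le k),\qquad y_i\coloneqq x-z+z(u_i),\ \ \epsilon_i\coloneqq-1\quad(i>k).
\end{equation*}
Its Jacobian is $\abs{\det(N(u_1),\dots,N(u_n))}$. For a fixed $\omega\in\R^n$, we claim that it is injective on the set where $\omega$ is a combination of the vectors $\epsilon_iN(u_i)$ with positive coefficients. Suppose that two points $(x,u_i)$ and $(\tilde x,\tilde u_i)$ of this set have the same image. If they are distinct, then $v\coloneqq\tilde x-x\ne0$. By strict convexity we have
\begin{equation*}
\epsilon_iN(u_i)\cdot v=N(u_i)\cdot(z(\tilde u_i)-z(u_i))<0
\end{equation*}
for every $i$, so $\omega\cdot v<0$. Exchanging the two points gives $\omega\cdot v>0$, a contradiction.

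By \eqref{eq:slices} and this change of variables, the integral of $\abs{\det(\xi_1,\dots,\xi_n)}$, over the set where $\omega$ is in the open cone generated by the $\epsilon_i\xi_i$, is at most $8^n$. We integrate over $\omega\in\mathsf B$. The simplex with vertices $0$ and $\epsilon_i\xi_i/\norm{\xi_i}$ is contained in $\mathsf B$ and has volume $\abs{\det(\xi_1,\dots,\xi_n)}/(n!\prod_i\norm{\xi_i})$. This gives \eqref{eq:LP}.
\end{proof}

The conclusions of Lemma~\ref{lem:phase} are preserved if we apply an invertible linear map to $\xi$ and its inverse transpose to $X$, $Y$, and $Z$. The second lemma selects good coordinates and a good part of $\cR$. This part may be small, but property (c) compensates for that.

\begin{lemma}\label{lem:select}
After such a change of coordinates, there exists $\cE\subseteq\cR$, with $m\coloneqq\abs\cE/\abs\cR>0$, such that the following hold for $(X,\xi)$ uniformly distributed on $\cE$.
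\begin{enumerate}
\item[(a)] The pair $(X,Y)$ is spread.
\item[(b)] We have $\abs\xi\le1$ and $\xi=t(\zeta,1)$, with $t\gtrsim1$ and $\zeta\in\R^d$. For every affine hyperplane $H\subseteq\R^d$ and every $\rho>0$ we have
\begin{equation}\label{eq:noncon}
\PP(\dist(\zeta,H)\le\rho)\lesssim\rho^{\theta\varepsilon/2}.
\end{equation}
\item[(c)] There exists $L\gtrsim m^{-n}$ such that, for every $(x,\xi)\in\cE$, the set $\{\eta\colon\abs\eta\ge L\}$ has measure at least $1/2$ with respect to $\lambda_x+\lambda'_{x-Z(\xi)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\PP$ is the uniform probability on $\cR$, and $W$ ranges over the origin-symmetric convex bodies. Since $\xi$ has bounded density, $\PP(\xi\in W)\abs W^{-\varepsilon}$ is bounded. Let $W_0$ attain at least half of its supremum, and let $\delta\coloneqq\PP(\xi\in W_0)$. Then, for every $W$ we have
\begin{equation}\label{eq:window}
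\PP(\xi\in W)\le2\delta(\abs W/\abs{W_0})^\varepsilon.
\end{equation}
For $L_0>0$ we define
\begin{equation*}
A_0\coloneqq\{x\colon\lambda_x(L_0W_0)>1/2\},\qquad B_0\coloneqq\{y\colon\lambda'_y(L_0W_0)>1/2\}.
\end{equation*}
By \eqref{eq:window}, $\alpha(A_0)$ and $\beta(B_0)$ are at most $4\delta L_0^{n\varepsilon}$. By \eqref{eq:hyper}, we have
\begin{equation*}
\PP(X\in A_0,\ Y\in B_0)\le C(\delta L_0^{n\varepsilon})^{2\gamma}=\frac\delta2
\end{equation*}
for a suitable $L_0\approx\delta^{-(n-1)/(2n^2\varepsilon)}=\delta^{-2n/\theta}$. Thus the set
\begin{equation*}
\cE_0\coloneqq\{\xi\in W_0\}\setminus\{X\in A_0,\ Y\in B_0\}
\end{equation*}
has probability at least $\delta/2$.

Next, for $W\subseteq W_0$ and sets $A,B$ with $\alpha(A)\beta(B)>0$, we define
\begin{equation*}
\cE_1\coloneqq\cE_0\cap\{X\in A,\ Y\in B,\ \xi\in W\},\qquad S\coloneqq\frac{\PP(\cE_1)}{(\alpha(A)\beta(B))^\varrho}\Big(\frac{\abs{W_0}}{\abs W}\Big)^{\frac{\theta\varepsilon}2}.
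\end{equation*}
By \eqref{eq:hyper} and \eqref{eq:window} we have $S\lesssim\PP(\cE_1)^{\theta/2}$. The supremum of $S$ is therefore finite, and it is at least $\delta/2$. We fix $A,B,W$ attaining at least half of it. Then $\PP(\cE_1)\gtrsim\delta^{2/\theta}$, so that $L_0\gtrsim\PP(\cE_1)^{-n}$.

Comparing with subsets of $A$ and $B$, we see that conditionally on $\cE_1$ the pair $(X,Y)$ satisfies \eqref{eq:spread} with constant $2$, for the normalized restrictions of $\alpha,\beta$ to $A,B$. By John's theorem, we choose coordinates in which $W$ lies between the balls of radii $n^{-1/2}$ and $1$. Comparing with $W\cap\{\abs{e\cdot\xi}\le\rho\}$, for every unit vector $e$ we obtain
\begin{equation*}
\PP(\abs{e\cdot\xi}\le\rho\mid\cE_1)\lesssim\rho^{\theta\varepsilon/2}.
\end{equation*}
In particular, after a reflection, the last coordinate of $\xi$ is $\gtrsim1$ on a set $\cE\subseteq\cE_1$ of conditional probability at least $1/4$. This set satisfies (a) and (b). It satisfies (c) with $L=n^{-1/2}L_0$, because $\cE\subseteq\cE_0$ and $W\subseteq W_0$.
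\end{proof}

We will describe the normal directions at $X$ and $Y$ by two simplices in $\R^d$.

\begin{definition}
A \emph{frame} $\fa=(a_0,a)$ consists of a point $a_0\in\R^d$ and an invertible $d\times d$ matrix $a$. Its \emph{vertices} are $a_0,a_0+ae_1,\dots,a_0+ae_d$, and we set $[\fa]\coloneqq a_0+a[-1,1]^d$. For two frames $\fa,\fb$ we denote by $(a,b)$ the $d\times2d$ matrix formed by $a$ and $b$.
\end{definition}

The third lemma says that $(a,b)$ typically has at most one small singular value.

\begin{lemma}\label{lem:thin}
Let $(\fa,\fb)$ be a spread pair of frames with entries $O(1)$, and let $\zeta$ be a random point satisfying \eqref{eq:noncon}. There exists $\sigma\gtrsim1$ such that
\begin{equation*}
\PP\big(\zeta\in[\fa]\cap[\fb],\ s_{d-1}(a,b)\le\sigma\big)\le1/4.
\end{equation*}
\end{lemma}

\begin{proof}
We will choose $1\gg\rho\gg\rho'\gg\sigma$ in this order. We fix a singular value decomposition of $a$. Let $a_*$ be $s_1(a)$ times the first left singular vector, and let $e(a)$ be the last left singular vector. We define $b_*$ and $e(b)$ analogously. We claim that on the event in the statement one of the following holds:
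\begin{enumerate}
\item[(I)] $\abs{(a,b)^Te(a)}\lesssim\rho$;
\item[(II)] $\abs{(a,b)^Te(b)}\lesssim\rho$;
\item[(III)] $d=4$, $s_2(a),s_2(b)\le\rho'$, and $\abs{a_*\wedge b_*}\ge\rho^2$.
\end{enumerate}

Suppose first that $s_2(a)>\rho'$. Then $d=4$, and there is a plane $\Pi$ such that $(a,b)^T$ has norm at most $\sigma$ on $\Pi^\perp$. For $v\in\Pi$ we have $\abs{a^Tv}\ge(\rho'-\sigma)\abs v$, while $\abs{a^Te(a)}\le\sigma$. Hence the projection of $e(a)$ to $\Pi$ is $O(\sigma/\rho')$, and (I) holds. Symmetrically, $s_2(b)>\rho'$ implies (II).

Suppose now that $s_2(a),s_2(b)\le\rho'$ and that (III) fails. Then $\abs{a_*\wedge b_*}<\rho^2$, since for $d\le3$ we have $\abs{a_*\wedge b_*}\lesssim s_2(a,b)\le\sigma$. If $\abs{a_*}\ge\abs{b_*}$, then $\dist(b_*,\R a_*)\le\rho$ and (I) holds. Otherwise (II) holds. This proves the claim.

It remains to show that each alternative has probability at most $1/12$. In each case we suppose the contrary.

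\textbf{Cases~I and II.} By symmetry we consider (I). Let $m_1,\dots,m_{d-1}$ be an orthonormal basis of $e(a)^\perp$, and let $m_d\coloneqq\rho e(a)$. For every vertex $q$ of $\fb$, the vector $q-a_0=(q-\zeta)+(\zeta-a_0)$ has bounded coefficients in this basis. By Theorem~\ref{thm:cramer} and Cramer's rule, the same is true on a product set $\cU\times\cV$ retaining our event. Fixing one element of $\cU$, we see that all the sets $[\fb]$, $\fb\in\cV$, are within $O(\rho)$ of one hyperplane. Hence $\zeta$ is within $O(\rho)$ of it with probability $\gtrsim1$. For $\rho$ small this contradicts \eqref{eq:noncon}.

\textbf{Case~III.} Keeping probability $\gtrsim_\rho1$, we restrict $a_*$ and $b_*$ to two small balls on whose product $\det(a_*,b_*,e,e')\ge\rho^2/2$, for some fixed unit vectors $e,e'$. The point $\zeta$ is within $O(\rho')$ of both lines $a_0+\R a_*$ and $b_0+\R b_*$. Thus $a_0-b_0$ has coefficients $O_\rho(1)$ in the basis $a_*,b_*,\rho'e,\rho'e'$. By Theorem~\ref{thm:cramer}, the same is true on a product set that carries a part of our event of probability $\gtrsim_\rho1$. By \eqref{eq:noncon}, we can successively choose five outcomes in this part whose points $\zeta$ span a simplex of volume $\gtrsim_\rho1$.

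If this were possible for arbitrarily small $\rho'$, by compactness we would obtain affinely independent points $\zeta_1,\dots,\zeta_5\in\R^4$ and lines $A_i\ne B_i$ through $\zeta_i$, such that every $A_i$ meets every $B_j$. We show that no such configuration exists.

If two of the $A_i$ are skew, then all the $B_j$ lie in their three-dimensional affine span, which is impossible. Otherwise, the $A_i$ are coplanar, which is also impossible, or they pass through a common point $o$ of projective space. In the last case we choose $j$ with $\zeta_j\ne o$. Then $o\notin B_j$, and every $A_i$ lies in the plane spanned by $o$ and $B_j$, a contradiction.
\end{proof}

The last lemma bounds the size of the set of points over which the frames degenerate.

\begin{lemma}\label{lem:volume}
Let $(\fa,\fb)$ be a spread pair of frames, and let $G$ be an event of positive probability on which $[\fa]\cap[\fb]\ne\varnothing$. There exist a product set $\cU\times\cV$ retaining $G$ and a function $J\colon\R^d\to[0,\infty]$ with $\int J\lesssim1$ such that the following holds. If for $i=1,\dots,d$ we have
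\begin{equation*}
(\fa^i,\fb^i)\in\cU\times\cV,\qquad\zeta\in[\fa^i]\cap[\fb^i],\qquad\abs{(a^i,b^i)^Ty_i}\le1,
\end{equation*}
then $\abs{\det(y_1,\dots,y_d)}\le J(\zeta)$.
\end{lemma}

\begin{proof}
\textbf{Part~I: the product set.} We consider the $d\times(2d+1)$ matrix
\begin{equation*}
M\coloneqq(a,-b,a_0-b_0).
\end{equation*}
Passing to a fixed fraction of $G$, we assume that the largest $d\times d$ minor of $(a,-b)$, in absolute value, always comes from the same set of columns. We denote by $M_0$ the corresponding submatrix and by $\Delta$ its determinant. By Cramer's rule, the entries of $R\coloneqq M_0^{-1}M$ are $\Delta_{ij}/\Delta$, where $\Delta_{ij}$ is obtained by replacing the $i$-th column of $M_0$ with the $j$-th column of $M$.

On $G$ we have $\Delta\ne0$ and $\abs{\Delta_{ij}}\le2d\abs\Delta$, where for the last column we use $[\fa]\cap[\fb]\ne\varnothing$. By Theorems~\ref{thm:cramer} and~\ref{thm:product}, the event $G$ is retained by a product set $\cU\times\cV$ on which
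\begin{equation}\label{eq:minors}
\abs{\Delta_{ij}}\lesssim\abs\Delta\approx\chi(\fa)\psi(\fb).
\end{equation}

\textbf{Part~II: a semialgebraic envelope.} Let $\Lambda(\fa)$ be the vector of all monomials of degree at most $d$ in the entries of $\fa$. We write $\Delta_{ij}=\ell^\fb_{ij}(\Lambda(\fa))$, where the linear functionals $\ell^\fb_{ij}$ depend polynomially on $\fb$. One of the $\Delta_{ij}$ is $\Delta$ itself. Let $E$ be the linear span of $\Lambda(\cU)$. By \eqref{eq:minors}, the expression
\begin{equation*}
\sup_{\fb\in\cV}\max_{i,j}\frac{\abs{\ell^\fb_{ij}(\lambda)}}{\psi(\fb)}
\end{equation*}
is a finite seminorm in $\lambda\in E$, whose value at $\Lambda(\fa)$ is comparable to $\chi(\fa)$ for $\fa\in\cU$. By John's theorem, it is comparable to $\abs{T\lambda}$ for a linear map $T$. Therefore, on $\cU\times\cV$ we have
\begin{equation}\label{eq:envelope}
\begin{gathered}
\Lambda(\fa)\in E,\qquad T\Lambda(\fa)\ne0,\qquad\Delta\ne0,\\
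\abs{\ell^\fb_{ij}(\lambda)}\le C\frac{\abs\Delta}{\abs{T\Lambda(\fa)}}\abs{T\lambda}\qquad\text{for all $\lambda\in E$ and all $i,j$,}
\end{gathered}
\end{equation}
with $C=C(n)$. Let $\cG$ be the set of all triples $(\zeta,\fa,\fb)$ that satisfy \eqref{eq:envelope} and $\zeta\in[\fa]\cap[\fb]$. It is semialgebraic of bounded complexity, whatever $E$ and $T$ are. We define
\begin{equation*}
J(\zeta)\coloneqq\sup\big\{\abs{\det(y_1,\dots,y_d)}\colon(\zeta,\fa^i,\fb^i)\in\cG,\ \abs{(a^i,b^i)^Ty_i}\le1\big\},
\end{equation*}
with $\sup\varnothing=0$. It remains to bound the integral of $J$.

\textbf{Part~III: the integral.} Let $\zeta\mapsto(\fa(\zeta),\fb(\zeta))$ be a section of $\cG$ of bounded complexity. We define
\begin{equation*}
s\coloneqq a^{-1}(\zeta-a_0),\qquad\widehat\Lambda\coloneqq\frac{\Lambda(\fa)}{\abs{T\Lambda(\fa)}},\qquad F\coloneqq(s,T\widehat\Lambda).
\end{equation*}
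The map $F$ has bounded complexity, and its components take values in $[-1,1]$. We claim that for almost every $\zeta$ and all $y,\eta\in\R^d$ we have
\begin{equation}\label{eq:derivative}
\abs{y\cdot\eta}\lesssim\abs{(a,b)^Ty}\,\abs{DF(\zeta)\eta}.
\end{equation}

We fix a point near which the section is $\mathcal C^1$. We denote by a dot the derivative in the direction $\eta$, computed with $\fb$ frozen at its value at this point. There we have $\zeta=b_0+bt$ with $t\in[-1,1]^d$, so the bounded vector $k\coloneqq(s,t,1)$ satisfies $Mk=0$ and $Rk=0$. Differentiating $\zeta=a_0+as$ and $M=M_0R$, we obtain
\begin{equation*}
\eta=a\dot s+\dot as+\dot a_0=a\dot s+\dot Mk=a\dot s+M_0\dot Rk.
\end{equation*}
The entries of $R$ are $\ell^\fb_{ij}(\widehat\Lambda)/\ell(\widehat\Lambda)$, where $\ell$ is the functional corresponding to $\Delta$. By \eqref{eq:envelope}, all these functionals are bounded on $E$ by $C\abs{\ell(\widehat\Lambda)}\abs{T\lambda}$. Since $\widehat\Lambda$ and its derivative belong to $E$, the quotient rule gives $\abs{\dot R}\lesssim\abs{DF\eta}$. The columns of $M_0$ are columns of $(a,-b)$, and \eqref{eq:derivative} follows.

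Finally, we fix $h>0$. Over $\{J>0\}$ we select $d$ sections $(\fa^i,\fb^i)$ and vectors $y_i$ as in the definition of $J$, with
\begin{equation*}
\abs{\det(y_1,\dots,y_d)}\ge\tfrac12\min(J,h).
\end{equation*}
Their complexity is bounded independently of $h$. Let $F_i$ be the map associated with the $i$-th section. By \eqref{eq:derivative}, almost everywhere $y_i$ is a linear combination of the rows of $DF_i$ with bounded coefficients. Hence $\min(J,h)$ is dominated by a bounded sum of Jacobians, each of a map formed by one component of every $F_i$. By \eqref{eq:area} we have $\int\min(J,h)\lesssim1$, and we let $h\to\infty$.
\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part~I: random frames.} Let $(X,\xi)$ be uniformly distributed on the set $\cE$ of Lemma~\ref{lem:select}. Given $(X,\xi)$, we draw $8n$ samples from the conditional law of $\xi$ given $X$, and $8n$ from its conditional law given $Y$, all independently. As in Lemma~\ref{lem:select}(b), each sample determines a point of $\R^d$. Among the points of the first group we choose $n$ spanning a simplex of maximal volume, and we let $\fa$ be the frame with these vertices. The second group defines $\fb$ in the same way. The conditional laws are absolutely continuous, so almost surely the simplices are unique and non-degenerate. The pair $(\fa,\fb)$ is obtained from $(X,Y)$ by independent Markov kernels, hence it is spread.

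Given $X$, the point $\zeta$ and the $8n$ points of the first group are exchangeable. Thus $\zeta$ is a vertex of their largest simplex with probability less than $1/8$. If it is not, then $\zeta\in[\fa]$ by Cramer's rule. Moreover, with probability at least $7/8$ the slice of $\cE$ at $X$ has $\lambda_X$-measure at least $m/8$. The same statements hold for $Y$.

By Lemmata~\ref{lem:thin} and~\ref{lem:volume}, there is an event $G$ with $\PP(G)\gtrsim1$ on which both slices have measure at least $m/8$ and
\begin{equation}\label{eq:admissible}
(\fa,\fb)\in\cU\times\cV,\qquad\zeta\in[\fa]\cap[\fb],\qquad\sigma\le s_{d-1}(a,b)\le s_1(a,b)\le C.
\end{equation}
For $\tau\in2^{\mathbb Z}$, let $G_\tau$ be the part of $G$ where $\tau\le s_d(a,b)<2\tau$, and let $q_\tau(x,\xi)$ be its conditional probability given $(X,\xi)=(x,\xi)$.

\textbf{Part~II: a fixed normal vector.} We fix $\xi=t(\zeta,1)$ such that $J\coloneqq J(\zeta)$ is finite and some pair of frames satisfies \eqref{eq:admissible}. For every such pair, let $v$ be the last left singular vector of $(a,b)$. In Lemma~\ref{lem:volume} we may take for $y_i$ the vector $v/s_d(a,b)$, or any vector of length at most $1/C$. Hence $Js_d(a,b)\gtrsim1$. We fix a pair whose last singular value $\tau_0$ is at most twice the infimum, and we call its vector $v_0$. Lemma~\ref{lem:volume} shows that on $G_\tau$ we have
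\begin{equation*}
\tau\ge\tau_0/4,\qquad J\tau_0\gtrsim1,\qquad\abs{v\wedge v_0}\lesssim J\tau_0\tau.
\end{equation*}
Every vertex $q$ of $\fa$ or $\fb$ satisfies $\abs{q-\zeta}\lesssim1$ and $\abs{v\cdot(q-\zeta)}\lesssim\tau$. Therefore, it satisfies $\abs{v_0\cdot(q-\zeta)}\lesssim J\tau_0\tau$. It follows that the samples corresponding to the vertices are bounded in the norm
\begin{equation*}
\norm\eta\coloneqq\abs\eta+\frac{\abs{v_0\cdot(\eta'-\eta_n\zeta)}}{J\tau_0\tau},\qquad\eta=(\eta',\eta_n)\in\R^d\times\R,
\end{equation*}
whose unit ball has volume $O(J\tau_0\tau)$. This norm depends on $\xi$ and $\tau$, but not on $x$.

By \eqref{eq:admissible}, on $G_\tau$ some $d\times d$ minor of $(a,b)$ is $\gtrsim\tau$ in absolute value. By multilinearity, there are $n$ samples $\xi_1,\dots,\xi_n$, corresponding to vertices, with $\abs{\det(\xi_1,\dots,\xi_n)}\gtrsim\tau$. Let $\abs\eta\ge L$. One of the coefficients of $\eta$ in the basis $\xi_1,\dots,\xi_n$, say the last, is $\gtrsim\norm\eta$ in absolute value. Thus
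\begin{equation*}
\frac{\det(\xi_1,\dots,\xi_{n-1},\eta)^2}{\norm{\xi_1}\cdots\norm{\xi_{n-1}}\norm\eta}\gtrsim\tau^2\norm\eta\ge L\tau^2.
\end{equation*}

We set $z=Z(\xi)$. We sum the left hand side over all choices of $n-1$ of the $16n$ samples, integrate in $\eta$ using Lemma~\ref{lem:select}(c), and take the expectation over the samples. If $q_\tau(x,\xi)>0$, then the law of each sample is dominated by $8m^{-1}(\lambda_x+\lambda'_{x-z})$. Hence the inner integral in \eqref{eq:LP} is $\gtrsim m^{n-1}L\tau^2q_\tau(x,\xi)$, and we conclude that
\begin{equation*}
\sum_\tau\int1_\cE(x,\xi)q_\tau(x,\xi)\diff x\lesssim\frac1{m^{n-1}L}\sum_{\tau\ge\tau_0/4}\frac{J\tau_0\tau}{\tau^2}\lesssim\frac{J(\zeta)}{m^{n-1}L}.
\end{equation*}
We integrate in $\xi=t(\zeta,1)$, where $0<t\le1$. Since $\PP(G)\gtrsim1$ and $\int J\lesssim1$, we obtain $\abs\cE\lesssim m^{1-n}L^{-1}$. By Lemmata~\ref{lem:phase} and~\ref{lem:select}, we have
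\begin{equation*}
Q^{n+1}\lesssim\abs\cR=\frac{\abs\cE}m\lesssim\frac1{m^nL}\lesssim1.
\end{equation*}

\textbf{Part~III: arbitrary convex hypersurfaces.} Up to a null set, $\Gamma$ is covered by at most $2n$ graphs of convex functions on open convex sets, one for each direction $\pm e_j$. By monotone convergence, it is enough to consider the graph of one such function $\phi$ over a convex body $\Omega$ inside its domain. Let $\phi_k$ be the sum of $\abs u^2/k$ and a mollification of $\phi$ at scale $1/k$. For large $k$ the previous argument applies to $\phi_k$. Moreover, $\phi_k\to\phi$ uniformly and $D^2\phi_k\to D^2\phi$ almost everywhere on $\Omega$. By Fatou's lemma, the bound for $\mathcal B(f,g)$ passes to the limit for all continuous, compactly supported $f,g\ge0$. The theorem follows by duality and approximation.
\end{proof}

\section{Proofs of Theorem~\ref{thm:largest} and the corollaries}\label{sec:rest}

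We first prove an auxiliary lemma, which extends Lemma~3.1 in \cite{Fr}. Let $\phi$ be a convex function on an open convex subset of $\R^d$, and let $\mu$ be a measure on its graph satisfying \eqref{eq:rect} with $C'=1$. We identify $\mu$ with its projection to $\R^d$. By John's theorem, \eqref{eq:rect} holds up to a constant for all convex bodies.

\begin{lemma}\label{lem:ac}
The measure $\mu$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let $\varpi$ be the distributional Laplacian of $\phi$. It is a positive measure dominating the distributional Hessian. For a cube $I$ of side $r$ with $2I$ in the domain, there is an affine function $\ell$ such that
\begin{equation*}
\sup_I\abs{\phi-\ell}\lesssim r^{-d}\int_{2I}\abs{\phi-\ell}\lesssim r^{2-d}\varpi(2I).
\end{equation*}
Here we used convexity and Poincar\'e's inequality, see \cite[Chapters 5 and 6]{EG}. Hence, the graph over $I$ lies in a parallelepiped of volume $O(r^2\varpi(2I))$, and
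\begin{equation*}
\mu(I)\lesssim\abs I^{\frac2{d+2}}\varpi(2I)^{\frac d{d+2}}.
\end{equation*}
We decompose an open subset $U$ of the domain into Whitney cubes whose doubles are contained in $U$ and have bounded overlap. H\"older's inequality gives $\mu(U)\lesssim\abs U^{2/(d+2)}\varpi(U)^{d/(d+2)}$. Since $\varpi$ is locally finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
Locally $\Gamma$ is a convex graph, so it is enough to bound the density $\mu'$ given by Lemma~\ref{lem:ac}. Let $u$ be a Lebesgue point of $\mu'$ at which $\phi$ has a second order expansion. Let $A>D^2\phi(u)$ be a symmetric matrix, and let $E_r\coloneqq\{u+h\colon Ah\cdot h\le r^2\}$. For small $r$, the graph over $E_r$ is within vertical distance $r^2$ of the tangent plane. Therefore
\begin{equation*}
\mu(E_r)\lesssim(r^2\abs{E_r})^{\frac d{d+2}}\approx\abs{E_r}(\det A)^{\frac1{d+2}}.
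\end{equation*}
Letting $r\to0$ and then $A\to D^2\phi(u)$, we obtain $\mu'(u)\lesssim(\det D^2\phi(u))^{1/(n+1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Since $\mu*1_{R-R}\ge\mu(R)$ on $R$, the estimate \eqref{eq:main} implies \eqref{eq:rect}. The other two implications are Theorem~\ref{thm:largest} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
By Corollary~\ref{cor:char} and John's theorem, we have $\nu(\Gamma)\lesssim\abs K^{(n-1)/(n+1)}$. This proves the estimate for $p=q$, and interpolation with Theorem~\ref{thm:main} proves it in the triangle.

Conversely, suppose that $\nu\ne0$ and that an $L^p$--$L^q$ estimate holds. If $f$ is the characteristic function of a small ball of radius $r$, then $\nu*f$ has integral $\gtrsim_Kr^n$ and its support has measure $\lesssim_Kr$. Hence $n/p\le n-1+1/q$. Duality gives $1/p\le n/q$, and translation invariance gives $p\le q$. These three conditions define the triangle.
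\end{proof}

\appendix
\section{Spread pairs}\label{sec:app}

\subsection{Proof of Theorem~\ref{thm:sign}}

Up to reordering the vectors and changing a sign, we have $\Delta=\det(u,w)$, where $u\in(\R^l)^k$ depends on $\fa$ and $w\in(\R^l)^{l-k}$ depends on $\fb$. The cases $k=0$ and $k=l$ are trivial. Multiplying the vectors by positive scalars, we assume that they lie in the unit ball. Let $\pi$ be the law of $(u,w)$ restricted to $G$. It satisfies \eqref{eq:spread} for the push-forwards of $\alpha,\beta$, which we denote by the same letters. Let $c_0>0$ be a lower bound for $\PP(G)$.

\textbf{Part~I: regularization.} We convolve $\pi,\alpha,\beta$ with bump functions of width $t$ in $u$ and in $w$. This preserves \eqref{eq:spread}, and for small $t$ the set $\{\Delta>0\}$ keeps measure at least $c_0/2$. Suppose that for every small $t$ we find a product set of regularized measure $\gtrsim_{c_0}1$ on which $\Delta>0$. We may take its factors inside a fixed ball. Along a sequence $t\to0$, their closures converge in the Hausdorff distance. The limit is a product set of $\pi$-measure $\gtrsim_{c_0}1$ on which $\Delta\ge0$, as desired. Therefore, we assume that the three measures are absolutely continuous and that $\pi(\Delta>0)\ge c_0/2$.

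\textbf{Part~II: partitioning.} Let $L(u)$ and $L(w)$ be the intersections of the linear spans of $u$ and $w$ with $\R^{l-1}\times\{1\}$. Almost everywhere they have dimensions $k-1$ and $l-k-1$. We apply Theorem~\ref{thm:guth} to both families and let $P$ be the product of the two polynomials. By the Milnor--Thom bound, $\{P\ne0\}$ has $O(D^{l-1})$ components, which we call \emph{cells}. By \eqref{eq:spread}, the pairs $(u,w)$ such that $L(u)$ and $L(w)$ meet a common cell have $\pi$-measure
\begin{equation*}
\lesssim D^{l-1}(D^{k-l}D^{-k})^\varrho=D^{l-1-l\varrho}.
\end{equation*}
The exponent is negative because $l\le n$. We fix $D=D(n,c_0)$ such that this measure is at most $c_0/4$.

For each cell, the set of those $u$ for which $L(u)$ meets it is semialgebraic, with complexity bounded in terms of $D$. We remove from $(\R^l)^k$ the boundaries of these sets and the linearly dependent tuples, which together form a closed null set. The remainder has $O_D(1)$ connected components. They are open, and on each of them the collection of cells met by $L(u)$ is constant. We do the same for $w$. By pigeonholing, there are components $\cU$ and $\cV$ whose collections of cells are disjoint, and such that
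\begin{equation*}
\pi\big((\cU\times\cV)\cap\{\Delta>0\}\big)\gtrsim_{c_0}1.
\end{equation*}

Suppose that $\Delta$ vanishes at $(u,w)\in\cU\times\cV$. Then the spans of $u$ and $w$ share a line. We apply to $u$ and $w$ one linear map, so close to the identity that they stay in $\cU$ and $\cV$, and such that the common line meets $\R^{l-1}\times\{1\}$ at a point where $P\ne0$. Then $L(u)$ and $L(w)$ meet a common cell, a contradiction. Since $\cU\times\cV$ is connected, we have $\Delta>0$ on it. \qed

\subsection{Proofs of Theorem~\ref{thm:cramer} and Theorem~\ref{thm:product}}

\begin{proof}[Proof of Theorem~\ref{thm:cramer}]
Passing to half of $G$ and changing the sign of $m_1$, we assume $\Delta>0$ on $G$. The quantity $C\Delta\pm\Delta_i$ is the determinant obtained by replacing $m_i$ with a vector of the form $u'(\fa)-w'(\fb)$. Up to a fixed sign, it equals the determinant of the $n$ vectors
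\begin{equation*}
(m_j,0)\quad(j\ne i),\qquad(u',1),\qquad(w',1)
\end{equation*}
in $\R^n$. We apply Theorem~\ref{thm:sign} to these $2d$ determinants in succession.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $U(\fa)$ be the exterior product of the vectors depending on $\fa$. Then $\Delta=V_\fb(U(\fa))$ for a linear functional $V_\fb$. Since $d\le4$, the vector $U(\fa)$ lies in one of the sets $\mathcal C$ of Theorem~\ref{thm:cut}. We apply that theorem to the push-forward of $\beta$ via $\fb\mapsto V_\fb$, and we obtain $N\lesssim r^d\log^5r$ cones. We partition the values of $\fa$ into sets $A_1,\dots,A_N$ such that $U(A_j)$ lies in the $j$-th cone. By \eqref{eq:spread} and H\"older's inequality, the probability that $V_\fb$ takes both signs on the cone assigned to $\fa$ is at most
\begin{equation*}
8\sum_{j=1}^N\Big(\frac{\alpha(A_j)}r\Big)^\varrho\le8N^{1-\varrho}r^{-\varrho}.
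\end{equation*}
This tends to zero as $r\to\infty$, because $\varrho>d/(d+1)$. We fix $r$ such that it is at most $\PP(G)/2$.

By pigeonholing, $G$ is retained by a product set on which $U(\fa)$ lies in one cone and the functionals $V_\fb$ are all non-negative, or all non-positive, on that cone. Expanding $U(\fa)$ in the generators, on this set we have
\begin{equation*}
\abs\Delta=\sum_{i=1}^l\chi_i(\fa)\psi_i(\fb),\qquad\chi_i,\psi_i\ge0.
\end{equation*}
On a fixed fraction of the remaining event the same term, say the first, is the largest. It is positive there, so we can restrict to $\chi_1>0$ and $\psi_1>0$. Finally, we apply Theorem~\ref{thm:sign} to the $2\times2$ determinants $2\chi_1\psi_1-\chi_i\psi_i$. We obtain a product set retaining $G$ on which $\chi_1\psi_1\le\abs\Delta\le2l\chi_1\psi_1$.
\end{proof}

\end{document}
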